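\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}

\title{A short proof for map matching queries on $c$-packed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map matching query asks how closely a trajectory can be followed, under the Fr\'echet distance, by a path in a fixed road network. Gudmundsson, Seybold and Wong showed that a $c$-packed graph admits a data structure of near-linear size that answers such queries up to a factor of $1+\eps$, in time near-linear in the complexity of the trajectory and polylogarithmic in that of the graph.

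We give a short, self-contained proof of their theorem. Each vertex stores a list of weighted segments, obtained from one separator tree. A query joins these lists into an acyclic graph and solves a bottleneck path problem on it. The proof needs no parametric search, pair decomposition, maximum flow or Fr\'echet distance oracle. It is deterministic, and it slightly improves the size, query time and preprocessing time.
\end{abstract}

\section{Introduction}

A recorded trajectory rarely lies exactly on the roads that the vehicle used. Map matching corrects this by finding a path in the road network that resembles the trajectory. Alt, Efrat, Rote and Wenk~\cite{AERW} measured resemblance by the Fr\'echet distance~$d_F$, and gave an algorithm whose running time is roughly the product of the two input sizes. When many trajectories share one network, it is natural to preprocess the network.

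\begin{problem}[Map matching queries]
\label{prob:main}
Preprocess a graph $P$ in the plane so that, for a query trajectory~$Q$, one can report $r^*=\min_\pi d_F(\pi,Q)$, the minimum being over the paths $\pi$ of~$P$.
\end{problem}

Gudmundsson, Seybold and Wong~\cite{GSW} proved that, under SETH, polynomial preprocessing gives no polynomial speedup on planar graphs. Their main theorem is a positive result for \emph{$c$-packed} graphs, in which every disc of radius $R$ contains edge length at most~$cR$.

Their proof is a chain of data structures. A semi-separated pair decomposition and maximum flows give a $3$-approximate oracle for segments. Exponential grids, and sampling along the query segment, turn this into a $(1+\eps)$-approximate oracle. Clustering and range searching in a three-dimensional low-density environment supply candidate points near each vertex of~$Q$. The oracle is called on pairs of candidates to obtain a decision procedure, and parametric search finds~$r^*$.

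\subsection{Contributions}

We give a shorter proof, of a slightly stronger statement.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
Let $P$ be a $c$-packed graph of complexity $p$, let $0<\eps<1$, and put $\chi=\eps^{-4}\log(1/\eps)$. In $O(c\chi p^2\log p\log(p/\eps))$ time one can build a data structure of size $O(c\chi p\log p)$ that, for any trajectory~$Q$ of complexity $q$, returns a value in $[r^*,(1+\eps)r^*]$ in time
\[
O\bigl(q\log^3p+c^2\eps^{-1}\chi\, q\log p\log(pq/\eps)\bigr).
\]
\end{restatable}

The main theorem of~\cite{GSW} has size $O(p\log^2p+c\eps^{-4}\log(1/\eps)\,p\log p)$, preprocessing time $O(c^2\eps^{-4}\log^2(1/\eps)\,p^2\log^2p)$ and query time $O(q\log q\,(\log^4p+c^4\eps^{-8}\log^2p))$. Theorem~\ref{thm:main} implies all three bounds, because $\log(p/\eps)=O(\log p\log(1/\eps))$ and $\log(pq/\eps)=O(\log p\log q\log(1/\eps))$.

Three changes account for the simplification.
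\begin{enumerate}[noitemsep]
\item \emph{No segment oracle is built.} The precomputed grid segments become nodes of the query graph, and the path search chooses among them. This removes the $3$-approximation, the grid lookups and all sampling along edges.
\item \emph{One elementary lemma replaces parametric search}, both in the preprocessing and in the query. It needs only a graph traversal and bisection.
\item \emph{One tree does two jobs.} It provides the separators, and it finds the long edges near a query point. This removes the pair decomposition, the flows and the low-density environment.
\end{enumerate}
Besides the basic properties of $d_F$ listed in Section~\ref{sec:prelim}, the only tools we take from elsewhere are Dijkstra's algorithm and textbook orthogonal range searching.

\subsection{Related work}

The closest work is~\cite{GSW}, and we keep several of its ideas: routing paths through a few special vertices, clustering the graph with Gonzalez's algorithm~\cite{Gon}, retrieving the cluster centres by range searching, treating long edges separately, and using one layer of candidates per vertex of~$Q$. The exponential grid in Lemma~\ref{lem:grid} is due to Driemel and Har-Peled~\cite{DH}.

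Buchin, Buchin, Gudmundsson, Popov and Wong~\cite{BBGPW} study Problem~\ref{prob:main} on low-density spanners. They replace the pair decomposition by a separator hierarchy, as we do, but retain the chain of segment oracles. Van der Hoog, Rotenberg and Wong~\cite{HRW} avoid parametric search in map matching queries under the \emph{discrete} Fr\'echet distance. For a single instance, without preprocessing, there are fast algorithms for realistic curves~\cite{DHW,CHHO} and for map matching~\cite{CDGNW,CHUR,DGRW}. These read the whole input, so they do not give Theorem~\ref{thm:main}.

Deryckere, Gudmundsson, van Renssen, Sha and Wong~\cite{DGRSW} showed that $c$-packed graphs have separators of size~$O(c)$. We prove the variant we need with the circle argument of Har-Peled~\cite{HP}. Separator trees are a known tool both for vertex labels~\cite{GPPR} and for point queries among balls~\cite{FMT}. The decision procedure in Lemma~\ref{lem:decide} is the usual free space propagation~\cite{AG,AERW}. The estimate in Lemma~\ref{lem:estimate} is similar in spirit to the bottleneck formulation with relaxed monotonicity of Chen, Sommer and Wolleb~\cite{CSW}.

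\section{Preliminaries}
\label{sec:prelim}

The graph $P=(V,E)$ is undirected, its edges are straight and may cross, and $p=|V|+|E|$. As in~\cite{GSW}, the graph is connected, and a \emph{path} is a nonempty sequence of vertices in which consecutive vertices are adjacent. Thus a path may repeat edges, but it starts, ends and turns only at vertices. We may assume that $E\ne\emptyset$ and, after contraction, that all edges have positive length. We may also assume $2\le c\le 2p$. We write $|xy|$ for Euclidean distance, $d_P$ for distance in~$P$, and $B(o,R)$ for a closed disc.

The trajectory $Q$ is the polygonal curve through $a_1,\dots,a_q$, with $q\geq 2$ (repeat a vertex if necessary). Segments are directed and may be single points. On a segment, $x\preceq y$ means that $x$ is not later than~$y$. We work on the real RAM, and $\log x$ stands for $\max(1,\log_2x)$.

A \emph{matching} of two curves is a pair of continuous monotone traversals of them. Its cost is the largest distance between simultaneous positions, and $d_F$ is the least cost of a matching. We use the following standard facts~\cite{AG}. The distance $d_F$ obeys the triangle inequality, matchings can be concatenated, and for segments
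\begin{equation}
\label{eq:seg}
d_F(xy,x'y')=\max(|xx'|,|yy'|).
\end{equation}
Polygonal curves have an optimal matching, whose cost is one of finitely many values determined by their sets of vertices and edges. In particular, minima of $d_F$ over the paths of a graph are attained.

\begin{observation}
\label{obs:pack}
At most $c(R/\mu+1)$ edges of length at least $\mu>0$ meet a disc of radius~$R$.
\end{observation}
\begin{proof}
Each of them has length at least $\mu$ inside the concentric disc of radius $R+\mu$.
\end{proof}

\section{Technical Overview}

The proof has three stages, which are carried out in Sections~\ref{sec:one}, \ref{sec:two} and~\ref{sec:three}.

\subsection{Stage 1: Ordered bottleneck paths}

Map matching asks us to choose a path and, at the same time, to place points in order along segments. The following definition isolates this task.

\begin{definition}
A \emph{track graph} $G$ is a directed graph with designated sources and sinks. Each node $z$ has a segment $I_z$ (its \emph{track}), a point $b_z$ (its \emph{anchor}) and a \emph{penalty} $\lambda_z\ge0$. Some arcs are marked as \emph{ordered}, and the two ends of such an arc have the same track.

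A \emph{route} is a directed path $z_1,\dots,z_k$ from a source to a sink, together with points $x_i\in I_{z_i}$ such that $x_i\preceq x_{i+1}$ whenever the arc $z_iz_{i+1}$ is ordered. Its \emph{cost} is $\max_i(\lambda_{z_i}+|b_{z_i}x_i|)$. We write $\opt(G)$ for the infimum of the costs of all routes.
\end{definition}

\begin{restatable}{theorem}{trackthm}
\label{thm:track}
Let $G$ be a track graph with $N$ nodes and arcs. Suppose that $G$ is acyclic, and put $T=N$; or that $G$ has a single track and only ordered arcs, and put $T=N\log N$. Then one can decide in $O(T)$ time whether some route has cost at most a given $r$, and compute a value in $[\opt(G),(1+\eps)\opt(G)]$ in $O(T\log(N/\eps))$ time.
\end{restatable}

\subsection{Stage 2: Shortcut labels}

One edge of $Q$ may be matched to a path with many edges. We summarise such paths by weighted segments.

\begin{definition}
A \emph{shortcut} from a vertex $u$ to a vertex $w$ is a triple $(s,t,\lambda)$ such that some path from $u$ to $w$ is within Fr\'echet distance $\lambda$ of the segment~$st$. Its \emph{price} for a segment $xy$ is $\lambda+\max(|sx|,|ty|)$.
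\end{definition}

By~\eqref{eq:seg} and the triangle inequality, the Fr\'echet distance of that path to $xy$ is at most the price. Conversely, two stored shortcuts can stand in for any path.

\begin{restatable}{theorem}{labelthm}
\label{thm:label}
In $O(c\chi p^2\log p\log(p/\eps))$ time one can compute, for each vertex $u$, a list $S(u)$ of $O(c\chi\log p)$ shortcuts from $u$, with the following property. Suppose that a path from $u$ to $v$ is within Fr\'echet distance $r$ of a segment $yy'$. Then there are a vertex $w$ and a point $y^*\in yy'$ with $|wy^*|\le r$, a shortcut to $w$ in $S(u)$ with price at most $(1+\eps)^3r$ for $yy^*$, and a shortcut to $w$ in $S(v)$ with price at most $(1+\eps)^3r$ for $y'y^*$.
\end{restatable}

\subsection{Stage 3: Map matching queries}

At resolution $\mu$, we keep only the edges of length at least $\mu$ and a $\mu$-net of the vertices. Only $O(c/\eps)$ of these lie within distance $O(\mu/\eps)$ of a vertex of~$Q$. Joining them by their shortcuts gives an acyclic track graph. A binary search over $O(p)$ resolutions finds one at which the optimum of this graph approximates~$r^*$.

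\section{Stage 1: Ordered bottleneck paths}
\label{sec:one}

Let $G$, $N$ and $T$ be as in Theorem~\ref{thm:track}.

\begin{lemma}
\label{lem:decide}
One can decide in $O(T)$ time whether some route has cost at most~$r$.
\end{lemma}
\begin{proof}
The admissible points of a node $z$ form the segment $J_z=\{x\in I_z:\lambda_z+|b_zx|\le r\}$, which may be empty. An earlier point of $J_z$ allows every continuation that a later one does. So it suffices to compute, for each $z$, the earliest point of $J_z$ that can be reached from a source.

At a source, or along an unordered arc from a reached node, we reach the first point of~$J_z$. Along an ordered arc from a point $x$, we reach the first point of $J_z$ that is not earlier than~$x$. In each case $z$ is not reached this way if the point does not exist. If $G$ is acyclic, we apply these rules in topological order. Otherwise all arcs are ordered, so the update is monotone in $x$ and never moves backwards, and Dijkstra's algorithm applies. We accept if a sink is reached.
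\end{proof}

\begin{lemma}
\label{lem:estimate}
One can compute in $O(T)$ time a value $\beta$ with $\beta\le\opt(G)\le2N\beta$.
\end{lemma}
\begin{proof}
Let $\bar x_z$ be the point of $I_z$ nearest to $b_z$. Give node $z$ the weight $\lambda_z+|b_z\bar x_z|$. Give an arc $zz'$ the weight $|\bar x_z\bar x_{z'}|/2$ if it is ordered and $\bar x_{z'}\preceq\bar x_z$, and weight zero otherwise. Let $\beta$ be the minimum, over source-to-sink paths, of the largest weight on the path. It is computed in topological order or by Dijkstra's algorithm.

Consider a route of cost $r$. Its nodes have weight at most $r$. Nearest-point projection onto a segment does not increase distances, so $|x_i\bar x_{z_i}|\le|x_ib_{z_i}|\le r$. Along an ordered arc we have $x_i\preceq x_{i+1}$, so the projections move backwards by at most~$2r$. Hence $\beta\le r$.

Conversely, take a simple path $z_1,\dots,z_k$ that attains $\beta$. If $z_i$ is entered by an ordered arc, let $x_i$ be the later of $x_{i-1}$ and $\bar x_{z_i}$. Otherwise let $x_i=\bar x_{z_i}$. By induction $|x_i\bar x_{z_i}|\le2(i-1)\beta$, so this route has cost at most $\beta+2(k-1)\beta\le 2N\beta$.
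\end{proof}

\trackthm*
\begin{proof}
If $\beta$ is $0$ or $\infty$, return it. Otherwise use Lemma~\ref{lem:decide} to bisect $[\beta,2N\beta]$ until the interval has length at most $\eps\beta$, and return its upper end. This takes $O(\log(N/\eps))$ steps.
\end{proof}

\section{Stage 2: Shortcut labels}
\label{sec:two}

We first split the graph with circles. Given a disc $D$ of radius $\rho>0$, call an edge $e$ \emph{inner} if $D$ contains every point within distance $|e|$ of $e$. Call it \emph{outer} if its distance from $D$ exceeds $\min(|e|,\rho)$, and \emph{cut} otherwise. An inner edge and an outer edge never share a vertex. The margins in this definition will let us search for long edges.

\begin{lemma}
\label{lem:disc}
Given a set $F$ of $n$ edges of $P$, in $O(n^2\log n)$ time one can either certify that $n=O(c)$, or find a disc for which $F$ has $O(c)$ cut edges, at most $n/2$ inner edges and at most $71n/72$ outer edges.
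\end{lemma}
\begin{proof}
Let $m_e$ be the midpoint of $e$. Among the discs centred at a midpoint that contain at least $n/72$ midpoints, counted with multiplicity, find a smallest one, $B(o,R)$. If $R=0$, then $n/72$ edges pass through $o$, so $n=O(c)$ by Observation~\ref{obs:pack}.

Suppose that $R>0$. The disc $B(o,2R)$ is covered by $36$ squares of side $2R/3$. Each has diameter less than $R$, and so contains fewer than $n/72$ midpoints. Hence, for every $\rho\in[R,2R]$, the disc $B(o,\rho)$ contains between $n/72$ and $n/2$ midpoints. This bounds the numbers of inner and outer edges.

Only edges that meet $B(o,4R)$ can be cut. At most $5c$ of these have length at least~$R$. The others lie in $B(o,5R)$, so their total length is at most $5cR$. Such an edge $e$ is cut only if $\rho$ lies in the interval of length $3|e|$ centred at $|om_e|$. These intervals have total length at most $15cR$, so some $\rho\in[R,2R]$ lies in at most $15c$ of them. We find it by sorting their endpoints.
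\end{proof}

The \emph{separator tree} is obtained by applying Lemma~\ref{lem:disc} recursively, starting from~$E$. A node $\nu$ with edge set $F_\nu$ stores its disc and its cut edges, and passes its inner and outer edges to two children. Empty children are omitted. If the lemma certifies $|F_\nu|=O(c)$, then $\nu$ is a leaf and all its edges count as cut. The \emph{hubs} of $\nu$ are the endpoints of its cut edges. We regard $F_\nu$ as a subgraph of~$P$.

The tree has size $O(p)$ and depth $O(\log p)$. The sets $F_\nu$ at depth $d$ are disjoint and have at most $(71/72)^dp$ edges each, so
\begin{equation}
\label{eq:sum}
\textstyle\sum_\nu|F_\nu|^2=O(p^2).
\end{equation}
In particular, the tree is built in $O(p^2\log p)$ time.

\begin{lemma}
\label{lem:tree}
The separator tree has the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Each vertex belongs to $O(\log p)$ of the subgraphs $F_\nu$.
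\item For each path there is a node $\nu$ such that the path lies in $F_\nu$ and visits a hub of~$\nu$.
\item Given a point $a$ and $\mu>0$, one can list in $O(c\log p)$ time all edges of length at least $\mu$ within distance $\mu$ of~$a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The subgraphs of two siblings share no vertex.

(ii) If the path has an edge, take the deepest $\nu$ whose subgraph contains the path. If the path used no cut edge of $\nu$, its edges would be all inner or all outer, contrary to the choice of~$\nu$. If the path is a single vertex, take a node at which an incident edge is cut.

(iii) Descend from the root, testing the cut edges of each visited node. At a node with disc $D$ of radius $\rho$, go to the inner child if $a\in D$ and $\mu\le\rho$, and to the outer child otherwise. Let $e$ be an edge that must be listed. If $e$ is inner, then $a\in D$ and $\mu\le|e|\le\rho$, so we follow~$e$. If $e$ is outer, we cannot have both $a\in D$ and $\mu\le\rho$, since $e$ would then be within distance $\mu\le\min(|e|,\rho)$ of~$D$. So again we follow $e$, until we reach the node at which it is cut.
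\end{proof}

Next we compute the shortcuts for one pair of vertices.

\begin{lemma}
\label{lem:grid}
Let $u$ and $w$ be joined by a path in a subgraph $H$ with $n$ edges. Let $f(x,y)$ be the minimum Fr\'echet distance between the segment $xy$ and a path from $u$ to $w$ in~$H$. In $O(\chi n\log n\log(n/\eps))$ time one can compute $O(\chi)$ shortcuts from $u$ to $w$ such that, for every segment $xy$, one of them has price at most $(1+\eps)^3f(x,y)$.
\end{lemma}
\begin{proof}
We first show how to evaluate $f(s,t)$. Turn $H$ into a track graph $G$ with source $u$ and sink~$w$. Every vertex has track $st$, penalty zero and itself as anchor, and every edge gives two opposite ordered arcs. Then $f(s,t)=\max(\opt(G),|us|,|wt|)$. Indeed, a matching of a path with $st$ gives a route. Conversely, the points of a route cut $st$ into pieces, which we match by~\eqref{eq:seg} to $u$, to the edges of the path, and to~$w$. So Theorem~\ref{thm:track} gives a value $\lambda(s,t)\in[f(s,t),(1+\eps)f(s,t)]$ in $O(n\log n\log(n/\eps))$ time.

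Store the shortcut $(u,w,\lambda_0)$, where $\lambda_0=\lambda(u,w)$. For each radius $\rho=2^k\lambda_0$ with $0\le k\le\lceil\log(1/\eps)\rceil$, take a grid of $O(\eps^{-2})$ points that comes within $\eps\rho/4$ of every point of $B(u,\rho)$, and a similar grid for $B(w,\rho)$. Store $(s,t,\lambda(s,t))$ for all $s$ in the first grid and $t$ in the second. This gives $O(\chi)$ shortcuts.

Now fix $xy$, and put $f=f(x,y)$ and $\delta=\max(|ux|,|wy|)\le f$. By~\eqref{eq:seg} and the triangle inequality, $f(u,w)\le f+\delta\le 2f$, so $\lambda_0\le4f$. If $\delta\ge\lambda_0/\eps$, the first shortcut has price $\lambda_0+\delta\le(1+\eps)f$. Otherwise, take the smallest of the radii with $\rho\ge\delta$. Then $\rho\le\max(\lambda_0,2\delta)\le4f$, so its grids contain points $s$ and $t$ within $\eps f$ of $x$ and~$y$. Hence $f(s,t)\le(1+\eps)f$, and the price of $(s,t,\lambda(s,t))$ is at most $(1+\eps)^2f+\eps f\le(1+\eps)^3f$.
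\end{proof}

\labelthm*
\begin{proof}
For each node $\nu$, each vertex $u$ of $F_\nu$ and each hub $w$ of $\nu$ that is connected to $u$ in $F_\nu$, apply Lemma~\ref{lem:grid} with $H=F_\nu$ and add the result to $S(u)$. The size bound follows from Lemma~\ref{lem:tree}(i). The node $\nu$ contributes $O(c|F_\nu|)$ pairs, so the time bound follows from~\eqref{eq:sum}.

Given a path as in the statement, take $\nu$ and a hub $w$ on the path from Lemma~\ref{lem:tree}(ii). Let $y^*$ be a point matched to this visit of~$w$. Apply the guarantee of Lemma~\ref{lem:grid} to the part of the path before the visit, and to the reverse of the part after it.
\end{proof}

\section{Stage 3: Map matching queries}
\label{sec:three}

The \emph{size} of an edge is its length. To define the size of a vertex, choose $v_1$ arbitrarily and let each subsequent $v_k$ be a vertex furthest from $\{v_1,\dots,v_{k-1}\}$ under~$d_P$. This distance is the size of $v_k$, and $v_1$ has size~$\infty$. The sizes of $v_1,v_2,\dots$ are non-increasing, and $p$ runs of Dijkstra's algorithm compute them in $O(p^2\log p)$ time.

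Let $\mu_1<\dots<\mu_\ell=\infty$ be the distinct sizes of the edges and vertices, and put $\mu_0=0$. Fix a \emph{level} $j\in\{1,\dots,\ell\}$. A \emph{link} is a vertex of size at least $\mu_j$, or an edge of size at least $\mu_j$ with one of its two directions. We view each link as a segment from its \emph{tail} to its \emph{head}, which coincide for a vertex. Edges of size less than $\mu_j$ are \emph{short}.

\begin{lemma}
\label{lem:links}
At level $j$, short edges have length at most $\mu_{j-1}$, and every vertex is within graph distance $\mu_{j-1}$ of a vertex link. Only $O(c/\eps)$ links lie within distance $3\mu_j/\eps$ of a point~$a$. A structure of size $O(p\log p)$, common to all levels, lists them in $O(\log^2p+c\eps^{-2}\log p)$ time.
\end{lemma}
\begin{proof}
Every size below $\mu_j$ is at most $\mu_{j-1}$. The vertex links form a prefix $v_1,\dots,v_k$, and the distance from any other vertex to this prefix is at most the size of $v_{k+1}$. This proves the first sentence. At level $\ell$ the only link is $v_1$, so assume $j<\ell$ and put $\mu=\mu_j$ and $R=3\mu/\eps$.

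Observation~\ref{obs:pack} bounds the number of edge links. To list them, cover $B(a,R)$ by $O(\eps^{-2})$ discs of radius $\mu$, apply Lemma~\ref{lem:tree}(iii) to each centre, and discard duplicates and edges that miss $B(a,R)$.

Vertex links have pairwise graph distance at least~$\mu$. If there are two or more, follow from each one a shortest path towards another for a length of $\mu/2$. These pieces do not overlap in~$P$, so by $c$-packedness $B(a,2R)$ contains at most $2c(2R+\mu)/\mu=O(c/\eps)$ vertex links. We report the vertices of size at least $\mu$ in the bounding square of $B(a,R)$, and discard those outside the disc. For this we use a range tree on the first coordinate, whose nodes hold priority search trees~\cite{McC} on the second coordinate and the size. It takes $O(p\log p)$ space and $O(p\log^2p)$ time to build, and answers a query in $O(\log^2p)$ time plus the output size.
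\end{proof}

Given $Q$, let $L_i$ be the set of links within distance $3\mu_j/\eps$ of~$a_i$. We define a track graph $G_j$, writing $\Rightarrow$ for ordered arcs and $\to$ for unordered ones.
\begin{itemize}
\item For each $e\in L_i$ there is a \emph{link node} $(i,e)$ with track $e$, anchor $a_i$ and penalty zero. The sources are the nodes $(1,e)$ and the sinks are the nodes $(q,e)$, in both cases with $e$ a vertex.
\item For each $e\in L_i\cap L_{i+1}$ there is an arc $(i,e)\Rightarrow(i+1,e)$.
\item For $i<q$, each $e\in L_i$ with head $u$, and each shortcut $(s,t,\lambda)\in S(u)$ to a vertex $w$, there is a chain
\[(i,e)\to[s]\Rightarrow[t]\Rightarrow\langle i,w\rangle.\]
For each $e\in L_{i+1}$ with tail $v$, and each shortcut $(s,t,\lambda)\in S(v)$ to a vertex $w$, there is a chain
\[\langle i,w\rangle\Rightarrow[t]\Rightarrow[s]\to(i+1,e).\]
The nodes $[s]$ and $[t]$ are private to their chain, and have anchors $s$ and $t$ and penalty~$\lambda$. The node $\langle i,w\rangle$ is shared by all chains that mention it, and has anchor $w$ and penalty zero. All three have track $a_ia_{i+1}$.
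\end{itemize}
The graph $G_j$ is acyclic. A route visits one link node for each $i$, and between consecutive link nodes it uses either one ordered arc or two chains. The next two lemmas relate routes to paths.

\begin{lemma}
\label{lem:sound}
Every route in $G_j$ has cost at least $r^*$.
\end{lemma}
\begin{proof}
Take a route of cost $r$, with link nodes $(i,e_i)$ placed at points $x_i\in e_i$. Then $|x_ia_i|\le r$. For each $i<q$ we construct a curve from $x_i$ to $x_{i+1}$ within Fr\'echet distance $r$ of $a_ia_{i+1}$. If the route uses the arc $(i,e_i)\Rightarrow(i+1,e_i)$, then by~\eqref{eq:seg} the segment $x_ix_{i+1}$ will do.

Otherwise the route passes five nodes, placed at points $y_1\preceq\dots\preceq y_5$ of $a_ia_{i+1}$, of which the middle one is $\langle i,w\rangle$. Let $u$ be the head of $e_i$ and $v$ the tail of $e_{i+1}$. The two shortcuts have price at most $r$ for $y_1y_2$ and for $y_5y_4$. So there are paths $W$ from $u$ to $w$ and $W'$ from $w$ to $v$ with $d_F(W,y_1y_2)\le r$ and $d_F(W',y_4y_5)\le r$. Match the five curves
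\[
x_iu,\quad W,\quad w,\quad W',\quad vx_{i+1}
\qquad\text{to}\qquad
a_iy_1,\quad y_1y_2,\quad y_2y_4,\quad y_4y_5,\quad y_5a_{i+1}.
\]
The first, third and fifth pairs have distance at most $r$ by~\eqref{eq:seg}.

The concatenation over all $i$ starts and ends at vertices. It enters each edge link at its tail, moves only forwards on it, and leaves it at its head. It is therefore a path of $P$, and $r^*\le r$.
\end{proof}

\begin{lemma}
\label{lem:complete}
If $r^*\le\mu_j/\eps$, then $G_j$ has a route of cost at most $(1+\eps)^3(r^*+2\mu_{j-1})$.
\end{lemma}
\begin{proof}
Put $\mu=\mu_{j-1}$ and $r=r^*+2\mu\le3\mu_j/\eps$. Take an optimal path and an optimal matching. They cut $Q$ into consecutive subcurves, one for each traversal of an edge. A path with a single vertex counts as one traversal of a short edge of length zero.

We first modify the path so that all of $Q$ is matched to links. Consider a traversal of a short edge $uv$, with subcurve $Q'$. Replace it by a shortest path from $u$ to a nearest vertex link $g$, the same path back to $u$, and then the edge~$uv$. By Lemma~\ref{lem:links}, this detour stays within distance $\mu$ of $u$, and $Q'$ stays within distance $r^*+\mu$ of~$u$. So every matching between them has cost at most $r$. We choose one that waits at $g$ while all of $Q'$ is traversed. Also extend both ends of the path to nearest vertex links, and match the extensions to $a_1$ and~$a_q$.

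The new path $\pi$ is matched to $Q$ with cost at most~$r$. It passes through a sequence of links, the first and last being vertices, and these links are matched to consecutive subcurves that cover~$Q$. Assign $a_1$ to the first term of the sequence, $a_q$ to the last, and every other $a_i$ to a term whose subcurve includes the $i$th vertex of~$Q$. This assignment respects the order along~$\pi$. Let $e_i$ be the link assigned to $a_i$, and let $x_i\in e_i$ be matched to~$a_i$. Since $|x_ia_i|\le r$, we have $e_i\in L_i$. Place the node $(i,e_i)$ at~$x_i$.

If $a_i$ and $a_{i+1}$ are assigned to the same term, then $x_i\preceq x_{i+1}$, and we use the ordered arc. Otherwise, the part of $\pi$ from the head of $e_i$ to the tail of $e_{i+1}$ is a path, and it is matched to a subsegment $yy'$ of $a_ia_{i+1}$. Theorem~\ref{thm:label} gives two shortcuts to a common vertex, and a point~$y^*$. We use their two chains, and place the five nodes at $y,y^*,y^*,y^*,y'$. Every node then has cost at most $(1+\eps)^3r$.
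\end{proof}

It remains to choose the level.

\mainthm*
\begin{proof}
We obtain the ratio $(1+\eps)^6$. Replacing $\eps$ by $\eps/12$ then proves the theorem.

The data structure consists of the separator tree, the lists $S(u)$, the sorted sizes, and the range tree of Lemma~\ref{lem:links}. The lists dominate both the space and the preprocessing time, so these bounds follow from Theorem~\ref{thm:label}.

We turn to the query. Put $\kappa=(1+\eps)^3(1+2\eps)$. Call level $j$ \emph{good} if $G_j$ has a route of cost at most $\kappa\mu_j/\eps$, and \emph{bad} otherwise. By Lemma~\ref{lem:complete}, level $j$ is good whenever $r^*\le\mu_j/\eps$. In particular, level $\ell$ is good. Declare level $0$ bad. A binary search that keeps a bad level below a good one finds, after $O(\log p)$ tests, a good level $j$ such that $j-1$ is bad. We return the approximation of $\opt(G_j)$ given by Theorem~\ref{thm:track}.

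For correctness, note that $\mu_{j-1}\le\eps r^*$ because level $j-1$ is bad. If $r^*\le\mu_j/\eps$, then Lemma~\ref{lem:complete} gives $\opt(G_j)\le(1+\eps)^3(r^*+2\eps r^*)=\kappa r^*$. Otherwise $\opt(G_j)\le\kappa\mu_j/\eps<\kappa r^*$, because $j$ is good. Lemma~\ref{lem:sound} gives $\opt(G_j)\ge r^*$. So the answer lies between $r^*$ and $(1+\eps)\kappa r^*\le(1+\eps)^6r^*$.

For the query time, each $L_i$ has $O(c/\eps)$ links, and each link contributes $O(c\chi\log p)$ chains. Thus $G_j$ has at most $N=O(c^2\eps^{-1}\chi q\log p)$ nodes and arcs. By Lemma~\ref{lem:links} it is built in $O(N+q\log^2p)$ time, where repeated links and hubs are recognised with a reusable array of size $O(p)$. Testing a level takes a further $O(N)$ time, and the final approximation takes $O(N\log(N/\eps))$ time. Since $c\le2p$, the total is $O(q\log^3p+N\log(pq/\eps))$.
\end{proof}

\section{Conclusion}

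Approximate map matching queries on $c$-packed graphs reduce to one bottleneck path problem, which serves both to compute the stored shortcuts and to combine them at query time. This gives the main theorem of~\cite{GSW} without parametric search, which answers one of the questions raised there.

Other questions from~\cite{GSW} are not settled by this proof. The preprocessing time is still quadratic, since each shortcut is computed by its own graph search, and $\eps$ must still be fixed in advance. It would also be interesting to know whether fewer than $\eps^{-4}\log(1/\eps)$ shortcuts suffice in Lemma~\ref{lem:grid}, as this would reduce both the size and the query time.

\end{document}
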